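\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\sd}{\mathsf d}
\newcommand{\sbb}{\mathsf b}
\newcommand{\sB}{\mathsf B}
\newcommand{\sN}{\mathsf N}
\newcommand{\bi}{\imath}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\bom}{\overline{\Omega}}
\newcommand{\bZ}{\overline{Z}}
\newcommand{\cH}{\mathcal H}
\newcommand{\GS}{\mathsf{GS}}
\newcommand{\CP}{\mathsf{CP}}
\newcommand{\one}{\mathbf 1}
\newcommand{\id}{\mathrm{id}}
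\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Divided powers, cyclic homology, and\\ the Ginzburg--Schedler complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ginzburg and Schedler showed that, in characteristic zero, noncommutative forms with the differential $\sd+t\,\bi_\Delta$ compute reduced periodic cyclic homology. We determine their complex over an arbitrary commutative ring. For an algebra whose unit is split, or merely pure, it is quasi-isomorphic to $\RHom_\Z(\Q,\CP)$, where $\CP$ is the reduced periodic cyclic complex. Thus its cohomology is always a rational vector space, and what it misses is exactly the profinite completion of $\CP$. The main step is a construction of divided powers of a periodicity operator.

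In characteristic $p$ the complex is acyclic. We show that a truncation of it still computes periodic cyclic homology for algebras with no Hochschild homology in degrees $\geq p$, and that the bound on the truncation is sharp.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The ground ring $\kk$ is an arbitrary commutative ring, and $\otimes$ is the underived tensor product over $\kk$. Algebras are associative and unital. We say that an algebra $A$ has a \emph{split unit} if there is a $\kk$-linear map $\ep:A\to\kk$ with $\ep(1)=1$. We say that it has a \emph{pure unit} if $M\to M\otimes A$ is injective for every $\kk$-module $M$. A split unit is pure, and so is the unit of a faithfully flat algebra. Over a field, every nonzero algebra has a split unit.

\subsection{The Ginzburg--Schedler complex}
Periodic cyclic homology is usually computed from noncommutative forms with the Hochschild differential $\sbb$ and the Connes differential $\sB$. Ginzburg and Schedler \cite[\S4]{GS1} found a description closer to equivariant cohomology. It uses the de Rham differential $\sd$ and the contraction $\bi=\bi_\Delta$ with the double derivation $\Delta(a)=1\otimes a-a\otimes1$, an operation introduced in \cite{CBEG}. Their theorem says that, if $\kk\supset\Q$ and the unit is split, then the complex $\GS(A)$ of reduced forms with differential $\sd+t\,\bi$ computes reduced periodic cyclic homology.

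The sequel \cite{GS2} treats ordinary, negative and extended cyclic homology, under the same two hypotheses. Tsygan \cite{T} gave another proof of the comparison for the extended theory. Recently Getzler \cite{Ge} studied the operators $\sbb,\sd,\sB,\bi$ on duplicial modules in general. The complex $\GS(A)$ is defined over any ring, but we know of no earlier computation of its cohomology when $\kk\not\supset\Q$.

\subsection{Denominators}\label{denom}
Take $A=\kk\times\kk$ and $e=(1,0)$. One has
\begin{equation}\label{idem}
\sd\big(e\,(\sd e)^{2n}\big)=(\sd e)^{2n+1},\qquad
\bi\big(e\,(\sd e)^{2n}\big)=n\,(\sd e)^{2n-1}.
\end{equation}
So the Chern character of $e$ is the cocycle $\sum_n(-t)^{-n}e\,(\sd e)^{2n}/n!$, which needs every prime in its denominators. We will show that this happens for all algebras and all classes. Our main result, Theorem \ref{main}, is a natural quasi-isomorphism
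\[
\GS(A)\ \simeq\ \RHom_\Z\big(\Q,\ \CP(A)\big),
\]
for any $\kk$ and any algebra with pure unit. Here $\CP(A)$ is the reduced periodic cyclic complex. If $\kk\supset\Q$, the right side is $\CP(A)$ and we recover the theorem of \cite{GS1}. For any other $\kk$ the statement of that theorem is false, and the formula says exactly how it fails. In characteristic $p$, no change of $\bi$ that respects gradings can repair it (Proposition \ref{nogo}).

One may compare this with Kaledin's co-periodic cyclic homology \cite{Kal}, which behaves in the opposite way: it vanishes over $\Q$ and is interesting in characteristic $p$.

\subsection{Layout of the paper}
In \S\ref{forms} we recall the operators on noncommutative forms, realize forms as tensors, and introduce a periodicity operator $S$.

The results are stated in \S\ref{results}. Theorem \ref{main} computes $\GS(A)$. Its main ingredient is Theorem \ref{dp}, which says that $S^r$ is divisible by $r!$. Theorem \ref{trunc} gives the range in which a truncation of $\GS(A)$ computes periodic cyclic homology in characteristic $p$.

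The proofs are in \S\ref{proofs}. They use two known tools, Quillen's calculus of algebra cochains \cite{Q} and the harmonic decomposition of Cuntz and Quillen \cite{CQ2}.

\section{Noncommutative differential forms}\label{forms}

\subsection{The Karoubi operator}
Let $(\Om,\sd)$ be the DG algebra of noncommutative forms on $A$. Thus $\Om^n=A\otimes(A/\kk1)^{\otimes n}$ is spanned by the forms $a_0\,\sd a_1\cdots\sd a_n$. Put $\bom=\Om/\kk1$. The Hochschild differential and the Karoubi operator \cite{Ka} are given by
\[
\sbb(\alpha\,\sd a)=(-1)^{|\alpha|}[\alpha,a],\qquad
\ka(\alpha\,\sd a)=(-1)^{|\alpha|}\sd a\,\alpha,
\]
with $\sbb=0$ and $\ka=1$ on $\Om^0$. By \cite[\S2]{CQ2}, the following identities hold in degree $n$:
\begin{equation}\label{ident}
\sd^2=\sbb^2=0,\qquad \ka=1-\sbb\sd-\sd\sbb,\qquad
\ka^{n+1}\sd=\sd,\qquad \ka^n=1+\sbb\ka^n\sd.
\end{equation}
They are valid over any $\kk$. Indeed, it is enough to check them for a free ring, whose forms are torsion free.

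\begin{defn}
A \emph{Karoubi module} is a graded abelian group $M=\bigoplus_{n\geq0}M^n$ with operators $\sd,\sbb,\ka$, of degrees $1,-1,0$, that satisfy \eqref{ident}.
\end{defn}

In such a module, $\ka$ commutes with $\sbb$ and $\sd$, and $\ka^n\sbb=\sbb$ on $M^n$. Define operators on $M^n$ by
\[
\sB=(1+\ka+\dots+\ka^n)\,\sd,\qquad \bi=(1+\ka+\dots+\ka^{n-1})\,\sbb.
\]
For $M=\Om$ these are the Connes differential and the contraction $\bi_\Delta$; see \cite[\S5.1]{GS1}. It follows from \eqref{ident} that
\begin{equation}\label{rels}
(1-\ka)\sB=(1-\ka)\bi=0,\qquad \sbb\bi=\bi\sbb=0,\qquad
\sd\bi+\bi\sd=\sbb\sB+\sB\sbb=0.
\end{equation}

Let $t$ be a variable of degree $2$. For a graded group $M$, put $\widehat M^j=\prod_{i\in\Z}t^iM^{j-2i}$. A Karoubi module gives two complexes,
\[
\GS(M)=(\widehat M,\ \sd+t\,\bi),\qquad \CP(M)=(\widehat M,\ \sB+t\,\sbb).
\]
Both are exact functors of $M$. We write $\GS(A)$ and $\CP(A)$ when $M=\bom$. As in \cite{GS1}, we write $HP_{-j}(A)=H^j(\CP(A))$ for \emph{reduced} periodic cyclic homology.

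\subsection{Forms as tensors}
Put $T_m=A^{\otimes m}$, so that $T_0=\kk$. For $1\leq i<m$, let $\mu_i:T_m\to T_{m-1}$ multiply the factors $i$ and $i+1$. Let $W_m=\bigcap_i\Ker\mu_i\subset T_m$; in particular $W_0=\kk$ and $W_1=A$. Define the Amitsur differential and the cyclic operator by
\begin{align*}
\delta(a_1,\dots,a_m)&=\sum\nolimits_{i=0}^m(-1)^i(a_1,\dots,a_i,1,a_{i+1},\dots,a_m),\\
\lambda(a_1,\dots,a_m)&=(-1)^{m-1}(a_m,a_1,\dots,a_{m-1}),
\end{align*}
with $\lambda=1$ on $T_0$. Finally, put
\[
Z=\Ker\sbb\cap\Ker(1-\ka)\subset\Om,\qquad \bZ=Z/\kk1.
\]
By \eqref{ident} and \eqref{rels}, we have $\sd Z\subset Z$, $\ \bi\,\Om\subset Z$, and $\bi Z=0$.

The following description of forms goes back to Karoubi \cite{Ka}.

\begin{lem}\label{tensors}
There is a natural isomorphism $\Om^n\cong W_{n+1}$ under which $\sd=\delta$ and, for $n\geq1$, $\ \sbb=\mu_1\lambda$. On $\Ker\sbb$ one has $\ka=\lambda$. Hence $Z^n$ is the module $W_{n+1}^\lambda$ of $\lambda$-invariants.
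\end{lem}

\begin{proof}
The product $(a_0,\dots,a_i)(a'_0,\dots,a'_j)=(a_0,\dots,a_ia'_0,\dots,a'_j)$ and the differential $\delta$ make $\bigoplus_{n\geq0}T_{n+1}$ a DG algebra. So there is a DG algebra map from $\Om$ to it, with $\sd a\mapsto1\otimes a-a\otimes1$. This map sends $\Om^n$ into $W_{n+1}$, and it is a section of the projection $T_{n+1}\to A\otimes(A/\kk1)^{\otimes n}$. By the Dold--Kan normalization theorem for the Hochschild simplicial module, that projection is bijective on $W_{n+1}$. This gives the isomorphism.

For $\alpha\in\Om^{n-1}$, the form $\alpha\,\sd a$ is the tensor $\alpha\otimes a-\alpha a\otimes1$. The map $\mu_1\lambda$ sends it to $(-1)^n(a\alpha-\alpha a)=\sbb(\alpha\,\sd a)$.

Let $\omega\in\Om^n$ and $\sbb\omega=0$. In $\sbb\sd\omega=\mu_1\lambda\delta\omega$, the terms $i=0$ and $i=n+1$ of $\delta$ contribute $-\lambda\omega$ and $\omega$. The other terms factor through $\sbb\omega$. Thus $\ka\omega=\lambda\omega$. Finally, an element $\omega\in W^\lambda_{n+1}$ with $n\geq1$ satisfies $\sbb\omega=\mu_1\omega=0$.
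\end{proof}

Write $W=\bigoplus_{m\geq0}W_m$ and $Z^+=\bigoplus_{m\geq0}W_m^\lambda$. These are the complexes $\Om$ and $Z$, augmented by $\delta:\kk\to A$. If the unit is injective, they have the same cohomology as $\bom$ and $\bZ$, up to the shift $m=n+1$.

\subsection{Pure units}
The next lemma reduces questions about pure units to the split case.

\begin{lem}\label{pure}
Let $A$ have a pure unit. Then there is a commutative $\kk$-algebra $\kk'$ with pure unit such that the $\kk'$-algebra $A'=A\otimes\kk'$ has a split unit.
\end{lem}

\begin{proof}
Put $\kk'=\Sym_\kk(A)/(1_A-1)$. The tautological map $A\to\kk'$ splits the unit of $A'$. Write the module $A$ as a filtered colimit of finitely presented modules $A_\alpha$, with compatible elements $1_\alpha$ lifting $1_A$. Each map $\kk\to A_\alpha$ is pure, because its composite with $A_\alpha\to A$ is pure. A pure submodule with finitely presented quotient is a direct summand \cite[Theorem 7.14]{M}. So $\kk\to A_\alpha$ has a retraction, and this extends to an algebra map $\Sym(A_\alpha)/(1_\alpha-1)\to\kk$. Thus $\kk'$ is a filtered colimit of algebras with split unit, and its unit is pure.
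\end{proof}

The forms on $A'$ over $\kk'$ are $\Om\otimes\kk'$, and likewise for reduced forms. We will use the following principle. It follows by applying the purity of $\kk'$ to the cokernel of $F$.
\begin{equation}\label{descent}
\text{\em If $F$ is $\kk$-linear and $w\otimes1$ is in the image of $F\otimes\kk'$, then $w$ is in the image of $F$.}
\end{equation}

\subsection{The periodicity operator}
If $\ep$ splits the unit, then $h(a_1,\dots,a_m)=\ep(a_1)(a_2,\dots,a_m)$ preserves $W$ and satisfies $h\delta+\delta h=1$. So $(\bom,\sd)$ is acyclic. By \eqref{descent}, the same holds if the unit is pure.

Assume that the unit is pure, and put $\cH^n=H^n(\bZ,\sd)$. Every cocycle in $\bZ$ has the form $\sd\omega$ with $\omega\in\bom$. We define
\[
S:\ \cH^{n+2}\to\cH^n,\qquad S[\sd\omega]=[\bi\omega].
\]
The form $\bi\omega\in\bZ$ is closed, since $\sd\bi\omega=-\bi\sd\omega\in\bi\bZ=0$. Its class does not change if we add to $\omega$ an exact form or an element of $\bZ$. So $S$ is well defined. It is a variant of the periodicity map $\sd^{-1}\bi$ of \cite[\S4]{GS2}.

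For a split unit there is an explicit formula. Put $\phi(a,a',a'')=\ep(a')\,aa''$, and let
\[
E=\sum\nolimits_{i+j=m-1}\id^{\otimes i}\otimes\phi\otimes\id^{\otimes j}:\ T_{m+2}\to T_m.
\]

\begin{lem}\label{SE}
For a cocycle $z\in Z^{n+2}$, one has $S[z]=-[Ez]$.
\end{lem}

\begin{proof}
We have $z=\sd hz$. By Lemma \ref{tensors},
\[
\sbb hz=-(\phi\otimes\id^{\otimes n})\lambda z=-(\phi\otimes\id^{\otimes n})z.
\]
Since $\ka=\lambda$ on $\Ker\sbb$, we get $\bi hz=-\sum_{i=0}^n\lambda^i(\phi\otimes\id^{\otimes n})z$. For $0\leq i\leq n$ one has
$\lambda^i(\phi\otimes\id^{\otimes n})=(\id^{\otimes i}\otimes\phi\otimes\id^{\otimes(n-i)})\lambda^i$.
As $\lambda z=z$, this gives $\bi hz=-Ez$.
\end{proof}

\section{Applications to periodic cyclic homology}\label{results}

\subsection{The main theorem}
For a complex $C$ of $\kk$-modules, $\RHom_\Z(\Q,C)$ is again a complex of $\kk$-modules. It maps to $C$ by evaluation at $1$. The following result is proved in \S\ref{pfmain}.

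\begin{thm}\label{main}
Let $\kk$ be any commutative ring, and let $A$ be a $\kk$-algebra with pure unit. There is a natural isomorphism in the derived category of $\kk$-modules,
\[
\GS(A)\ \cong\ \RHom_\Z\big(\Q,\ \CP(A)\big).
\]
In particular, for every $j$ there is a natural exact sequence
\[
0\to\Ext^1_\Z\big(\Q,HP_{1-j}(A)\big)\to H^j(\GS(A))\to\Hom_\Z\big(\Q,HP_{-j}(A)\big)\to0.
\]
\end{thm}

Let $\chi:\GS(A)\to\CP(A)$ be the composite of this isomorphism with evaluation at $1$. When $\kk\supset\Q$, it is the comparison map of \cite{GS1}.

\begin{rem}
The theorem applies to an arbitrary algebra $A$, even a nonunital one, after a new unit is adjoined. The algebra $\kk\oplus A$ has a split unit, and its reduced periodic cyclic homology is the unreduced periodic cyclic homology of $A$.

For $\GS(A)$ itself, some hypothesis on the unit is necessary. If $\kk=\Z$ and $A=\Z[1/p]$, then $\bom=\Z[1/p]/\Z$ sits in degree zero, and the cohomology is not a $\Q$-vector space. When the unit is not pure we determine only $\RHom_\Z(\Q,\GS(A))$; see Proposition \ref{rat}. That proposition does show that the theorem of \cite{GS1} needs no hypothesis on the unit when $\kk\supset\Q$.
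\end{rem}

\subsection{An application}
We can now describe the exact range of validity of the theorem of Ginzburg and Schedler.

\begin{cor}\label{cor}
Let $A$ have a pure unit.

{\rm(i)} The cohomology of $\GS(A)$ is a $\Q$-vector space. If a nonzero integer vanishes in $\kk$, then $\GS(A)$ is acyclic.

{\rm(ii)} The cone of $\chi$ is the derived profinite completion $\mathrm R\varprojlim_m\big(\CP(A)\otimes^{\mathbf L}_\Z\Z/m\big)$.

{\rm(iii)} The map $\chi$ is a quasi-isomorphism if and only if $HP_\bullet(A)$ is a $\Q$-vector space. This holds for all $\kk$-algebras with pure unit if and only if $\kk$ is a $\Q$-algebra.
\end{cor}

\begin{proof}
The groups $\Hom_\Z(\Q,-)$ and $\Ext^1_\Z(\Q,-)$ are $\Q$-vector spaces, which gives (i). The cone of $\RHom_\Z(\Q,C)\to C$ is $\RHom_\Z(\Q/\Z,C)[1]$. Writing $\Q/\Z=\varinjlim\Z/m$ gives (ii). For a $\Q$-vector space $V$ one has $\Hom_\Z(\Q,V)=V$ and $\Ext^1_\Z(\Q,V)=0$. Together with (i), this gives the first statement in (iii). For the second, note that $HP_0(\kk\times\kk)=\kk$.
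\end{proof}

For example, the ring $\Z\times\Z$ has $HP_{\rm even}=\Z$ and $HP_{\rm odd}=0$. Its complex $\GS$ has no even cohomology, and its odd cohomology is the uncountable group $\Ext^1_\Z(\Q,\Z)$.

\subsection{Divided powers}
The factorials of \S\ref{denom} are explained by the next theorem, proved in \S\ref{pfdp}.

\begin{thm}\label{dp}
Let $r\geq0$.

{\rm(i)} If the unit of $A$ is split, there are $\kk$-linear maps $S^{[r]}:\cH^{n+2r}\to\cH^n$ with $S^r=r!\,S^{[r]}$.

{\rm(ii)} If the unit is pure, then $S^r\cH\subset r!\,\cH$, and $S^r$ vanishes on the classes annihilated by $r!$.

In particular, if $p=0$ in $\kk$, then $S^p=0$ in both cases.
\end{thm}

\begin{rem}
The factor $r!$ is optimal. For the ring $\Z\times\Z$ and $n\geq1$, one finds $Z^{2n}=0$ and $\cH^{2n+1}=\Z\cdot(\sd e)^{2n+1}$. By \eqref{idem}, for $n>r$ the map $S^r$ multiplies this generator by $r!\binom nr$. These integers have greatest common divisor $r!$.

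The theorem was suggested by the formula for Connes' periodicity operator as a rational multiple of $\sum_{i<j}(-1)^{i+j}d_id_j$, where the $d_i$ are the face maps \cite[\S2.2]{L}. That sum does not descend to reduced chains, so our proof takes a different route.
\end{rem}

\subsection{Positive characteristic}
One might hope to recover periodic cyclic homology in characteristic $p$ by keeping $\sd$ and changing the contraction. This cannot be done.

\begin{prop}\label{nogo}
Let $\kk$ be a field of characteristic $p$, and let $A=\kk[\xi]/(\xi^2)$. Consider any differential $\sd+t\,\bi_1+t^2\bi_2+\cdots$ on $\widehat\bom$, where $\bi_r$ is an operator on $\bom$ of degree $1-2r$ that preserves the total degree in $\xi$. Then this differential is acyclic, while $HP_\bullet(A)\neq0$.
\end{prop}

What one can do is discard the forms of high degree. For $n\geq1$, the $n$-th level of the Hodge tower of Cuntz and Quillen \cite{CQ3} is the Karoubi module
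\[
\theta^n=\bom\big/\big(\sbb\bom^{n+1}+\bom^{>n}\big)
=\bom^0\oplus\dots\oplus\bom^{n-1}\oplus\Om^n/[A,\Om^n].
\]

\begin{thm}\label{trunc}
{\rm(i)} Suppose that $n!$ is invertible in $\kk$, and that the Hochschild homology $H_j(A,A)$ vanishes for $j>n$. Then $H^j(\GS(\theta^n))\cong HP_{-j}(A)$, naturally in $A$.

{\rm(ii)} Let $\kk$ be a field of characteristic $p\leq n$, and let $A=\kk[\xi]$. Then $H_j(A,A)=0$ for $j>1$, but no isomorphism as in {\rm(i)} respects the grading by degree in $\xi$.
\end{thm}

Part (i) applies, for instance, to a smooth affine variety of dimension less than $p$. It is obtained by keeping track of denominators in the argument of \cite{CQ2,GS1}. Both results of this subsection are proved in \S\ref{pftrunc}.

\section{Proofs}\label{proofs}

\subsection{Cochain calculus}\label{calc}
In this subsection we fix a splitting $\ep$ of the unit.

A \emph{cochain} is a finite sum of linear maps $f:T_m\to T_r$. The parity of $m$ is denoted by $|f|$. Cochains form an associative algebra under the tensor product of maps, taken \emph{without signs}. The operator $\partial f=f\circ\delta$ is an odd derivation:
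\[
\partial(f\otimes g)=\partial f\otimes g+(-1)^{|f|}f\otimes\partial g.
\]
We call $f$ \emph{scalar} if $r=0$, and \emph{$A$-valued} if $r=1$. For $A$-valued cochains put $fg=\mu_1\circ(f\otimes g)$. If one of the factors is scalar, we write $fg$ for $f\otimes g$. Brackets denote supercommutators. The basic cochains are
\[
x=\id_A,\qquad \one:T_0\to A\ \ \text{(the unit)},\qquad \tau=\ep:A\to\kk.
\]
They satisfy $\partial x=\one$, $\ \partial\tau=1$, and $x^2=\mu_1$.

We will use two properties of these products. First, call a cochain \emph{null} if it is a sum of cochains $f\circ\mu_i$, and write $\equiv$ for equality modulo null cochains. Null cochains vanish on $W$. They are stable under both products and under composition on the left.

Second, let $z$ be a $\lambda$-invariant tensor. Rotating its factors shows that $(f\otimes g)(z)$ is obtained from $(-1)^{|f||g|}(g\otimes f)(z)$ by exchanging the two blocks of values. Hence, on $Z^+$,
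\begin{align}
[\beta,f]&=0\qquad\text{if $\beta$ is scalar},\label{trace}\\
\lambda\circ(f_1\otimes\dots\otimes f_r)
&=(-1)^{r-1+|f_r|(|f_1|+\dots+|f_{r-1}|)}\,f_r\otimes f_1\otimes\dots\otimes f_{r-1}\label{rot}
\end{align}
if the $f_i$ are $A$-valued.

Now let $s$ be an even central variable. We work with power series in $s$ whose coefficients are cochains, and a dot denotes $d/ds$. Let $C_j$ be the Catalan numbers, and put
\[
c=\sum\nolimits_{j\geq0}C_j\,s^{j+1}\tau^{2j+1},\qquad
y=x+xcx+xcxcx+\cdots.
\]
Both series are odd, and neither involves denominators. Since $\partial\tau^{2j+1}=\tau^{2j}$, the recursion $C_j=\sum_{a+b=j-1}C_aC_b$ gives the curved Maurer--Cartan equation
\begin{equation}\label{MC}
\partial c=s+c^2.
\end{equation}
Define an odd derivation $\nabla=\partial-[c,-]$. By \eqref{trace}, we have $\nabla f=f\circ\delta$ on $Z^+$.

\begin{lem}\label{ylem}
One has $y^2\equiv0$, $\ \nabla y\equiv\one$, $\ \dot y=y\dot cy$, and $\nabla\dot c=1$.
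\end{lem}

\begin{proof}
Put $u=(\one-cx)^{-1}=\one+cy$. Then $y=xu=(\one-xc)^{-1}x$, so $y^2=(\one-xc)^{-1}x^2u$ is null. Next, $\partial u=u\big((\partial c)x-c\one\big)u$. Therefore
\[
\partial y=u-y(\partial c)y+ycu=\one+[c,y]+y(c^2-\partial c)y=\one+[c,y]-s\,y^2.
\]
Similarly, $\dot y=xu\,\dot cx\,u=y\dot cy$. The last identity is the derivative of \eqref{MC}.
\end{proof}

For an $A$-valued series $g$ of fixed parity, define
\[
\Phi=\sum\nolimits_{i\geq0}y^{\otimes i},\qquad
D(g)=\sum\nolimits_{i,j\geq0}(-1)^{i(|g|+1)}\,y^{\otimes i}\otimes g\otimes y^{\otimes j}.
\]
On a given $T_m$ these sums are finite. Write $\Phi=\sum_r s^r\Phi_r$. Then $\Phi_0=\id$, and $\Phi_r$ maps $T_{m+2r}$ to $T_m$. Note that $D(g)$ vanishes on $Z^+$ if $g$ is null.

\begin{lem}\label{Dlem}
Let $\beta$ be a scalar series of fixed parity.

{\rm(i)} The coefficients of $\Phi$ and of $D(y\beta y)$ preserve $Z^+$.

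{\rm(ii)} On $Z^+$, one has $D([\beta,y])=0$.

{\rm(iii)} On $Z^+$, one has $\Phi\delta=\delta\Phi$. If $g$ is even, then also $D(g)\delta+\delta D(g)=D(\nabla g)$.
\end{lem}

\begin{proof}
(i) Put $g=y\beta y$. Composing $\Phi$ or $D(g)$ with some $\mu_i$ gives a sum of tensor products, each containing $y^2$, $yg$ or $gy$. These are null, so the values on $Z^+$ lie in $W$.

To see that the values are $\lambda$-invariant, use \eqref{rot}. If all $r$ factors are odd, its sign is $+1$. This settles $\Phi$, and also $D(g)$ for odd $g$. If $g$ is even, the sign is $-1$ when the last factor is $y$, and $(-1)^{r-1}$ when the last factor is $g$. In both cases $\lambda$ sends a term of $D(g)$ to the cyclically next term, with the correct sign.

(ii) The sum telescopes to $D([\beta,y])=[\beta,\Phi]$. Now apply \eqref{trace}.

(iii) On $Z^+$ we have
\[
\Phi\delta=\nabla\Phi=\sum(-1)^iy^{\otimes i}\otimes\nabla y\otimes y^{\otimes j}
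=\sum(-1)^iy^{\otimes i}\otimes\one\otimes y^{\otimes j}=\delta\Phi.
\]
Likewise $D(g)\delta=\nabla D(g)$, and we expand this by the Leibniz rule. The terms in which $\nabla$ falls on $g$ add up to $D(\nabla g)$. In the other terms one factor $y$ is replaced by $\one$, and we compare them with the terms of $\delta D(g)$.

The term $y^{\otimes a}\otimes\one\otimes y^{\otimes(i-a)}\otimes g\otimes y^{\otimes j}$ has sign $(-1)^{i+1+a}$ in $\nabla D(g)$, and sign $(-1)^{i+a}$ in $\delta D(g)$. The term $y^{\otimes i}\otimes g\otimes y^{\otimes a}\otimes\one\otimes y^{\otimes(j-a)}$ has signs $(-1)^a$ and $(-1)^{a+1}$, respectively. So all these terms cancel.
\end{proof}

\subsection{Proof of Theorem \ref{dp}}\label{pfdp}
Suppose first that the unit is split. We show that $\Phi$ satisfies the equation $\dot\Phi=E\Phi$ up to homotopy. Put $\eta=\ep\circ y$, an odd scalar series. From Lemma \ref{ylem} and the definition of $E$, we get
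\[
\dot\Phi=D(y\dot cy),\qquad E\Phi=D(y\eta y),\qquad \nabla\eta=\ep\circ\nabla y\equiv1.
\]
Put
\[
\gamma=\eta-\dot c,\qquad \beta=\dot c\,\gamma,\qquad g=y\beta y.
\]
Then $\gamma$ is odd, while $\beta$ and $g$ are even. We have $\nabla\gamma\equiv0$, and hence $\nabla\beta=\gamma-\dot c\,\nabla\gamma\equiv\gamma$. It follows that
\[
\nabla g=(\nabla y)\beta y-y(\nabla\beta)y-y\beta(\nabla y)\ \equiv\ [\beta,y]-y\gamma y.
\]
By Lemma \ref{Dlem}, on $Z^+$ we obtain
\begin{equation}\label{homotopy}
\dot\Phi-E\Phi=-D(y\gamma y)=D(g)\,\delta+\delta\,D(g).
\end{equation}
The same lemma says that each $\Phi_r$ is a chain endomorphism of $Z^+$, and that the coefficients of $D(g)$ preserve $Z^+$. Take the coefficient of $s^r$ in \eqref{homotopy}, and use Lemma \ref{SE}. This gives $(r+1)\Phi_{r+1}=-S\Phi_r$ on $\cH$. Since $\Phi_0=\id$, part (i) holds with $S^{[r]}=(-1)^r\Phi_r$.

Now suppose that the unit is pure, and take $A'$ as in Lemma \ref{pure}. Let $z$ be a cocycle in $\bZ$, and let $w$ represent $S^r[z]$. Then $w\otimes1$ represents $S^r[z\otimes1]$ for the algebra $A'$.

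The assertion $[w]\in r!\,\cH$ means that the system
\[
w=r!\,v+\sd v',\qquad \sd v=0,\qquad v,v'\in\bZ
\]
has a solution. The conditions $v,v'\in\bZ$ are themselves linear equations: they are empty in degree zero, and in positive degrees they say that $\sbb$ and $1-\ka$ vanish on the form in $\Om$. By (i), the system is solvable over $\kk'$. So it is solvable over $\kk$, by \eqref{descent}.

If $r![z]=0$, then $[w\otimes1]=S^{[r]}(r![z\otimes1])=0$. The same argument, applied to the system $w=\sd v'$ with $v'\in\bZ$, gives $[w]=0$. This proves (ii).\qed

\subsection{Divisibility of the cohomology}

\begin{prop}\label{div}
If the unit of $A$ is pure, then the cohomology of $\GS(A)$ is a $\Q$-vector space.
\end{prop}

\begin{proof}
The complex $\GS(A)$ contains the subcomplex $\widehat{\bZ}$. The operator $\bi$ vanishes on this subcomplex and on the quotient. So the subcomplex has cohomology $\widehat\cH$. Since $(\bom,\sd)$ is acyclic, $\sd$ gives isomorphisms $H^n(\bom/\bZ)\cong\cH^{n+1}$. So the quotient has cohomology $\widehat\cH^{j+1}$ in degree $j$.

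A class in the quotient is represented by a sum $\sum t^i\omega_i$ with all $\sd\omega_i\in\bZ$. The connecting map sends it to
\[
\sum t^i[\sd\omega_i]+\sum t^{i+1}[\bi\omega_i]=(1+tS)\sum t^i[\sd\omega_i].
\]
We therefore have a long exact sequence
\[
\cdots\to\widehat\cH^j\xrightarrow{1+tS}\widehat\cH^j\to H^j(\GS(A))\to
\widehat\cH^{j+1}\xrightarrow{1+tS}\widehat\cH^{j+1}\to\cdots.
\]

Fix a prime $p$. By Theorem \ref{dp}(ii), $(tS)^p$ vanishes on the kernel and on the cokernel of multiplication by $p$ on $\widehat\cH$. So $1+tS$ is bijective on both. This says that the Koszul complex of the commuting operators $p$ and $1+tS$ is acyclic. That condition is symmetric in the two operators, so $p$ is bijective on the kernel and on the cokernel of $1+tS$. By the exact sequence, $p$ is bijective on $H^j(\GS(A))$.
\end{proof}

\subsection{Harmonic decomposition}
The next lemma is the argument of \cite[\S2]{CQ2} and \cite[\S5]{GS1}, in the generality that we need. Let $\sN!$ denote multiplication by $j!$ in degree $j$.

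\begin{lem}\label{harm}
Let $M$ be a Karoubi module. Suppose that $M$ is a $\Q$-vector space, or that $M^{>n}=0$ and $n!$ acts invertibly on $M$. Then there is a natural homotopy equivalence $\sN!\,P:\GS(M)\to\CP(M)$, where $P$ is the projection onto $\Ker(1-\ka)^2$.
\end{lem}

\begin{proof}
By \eqref{ident}, we have $\ka=1$ on $M^0$, and $(\ka^j-1)(\ka^{j+1}-1)=0$ on $M^j$. In the second case we also have $\ka^n=1$ on $M^n$. Hence, in each degree, $(\ka-1)^2q(\ka)=0$ for an integer polynomial $q$ such that $q(1)$ acts invertibly. It follows that
\[
M=PM\oplus P^\perp M,\qquad PM=\Ker(1-\ka)^2,\qquad P^\perp M=(1-\ka)^2M,
\]
and that $1-\ka$ is invertible on $P^\perp M$. This decomposition is preserved by $\sbb$, by $\sd$, and by morphisms.

On $P^\perp M$ we have $\sB=\bi=0$, by \eqref{rels}. So $\GS(P^\perp M)$ and $\CP(P^\perp M)$ are contracted by $\sbb(1-\ka)^{-1}$ and $t^{-1}\sd(1-\ka)^{-1}$, respectively.

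On $PM$ we have $\ka^m=1-m(1-\ka)$ for all $m\geq0$. The identities $\ka^{j+1}\sd=\sd$ and $\ka^j\sbb=\sbb$ then force $\ka\sd=\sd$ and $\ka\sbb=\sbb$. Thus $\sB=(j+1)\sd$ and $\bi=j\,\sbb$ on $PM^j$. We conclude that $\sN!\,(\sd+t\,\bi)=(\sB+t\,\sbb)\,\sN!$ on $\widehat{PM}$, and $\sN!$ is invertible.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{pfmain}
The module $\bom$ has no harmonic decomposition in general. It acquires one after we apply $\RHom_\Z(\Q,-)$.

\begin{prop}\label{rat}
For any $\kk$ and any algebra $A$, there is a natural isomorphism
\[
\RHom_\Z\big(\Q,\GS(A)\big)\ \cong\ \RHom_\Z\big(\Q,\CP(A)\big)
\]
in the derived category of $\kk$-modules.
\end{prop}

\begin{proof}
Fix a resolution $L=(L_1\to L_0)$ of $\Q$ by free abelian groups, so that $\RHom_\Z(\Q,-)=\Hom_\Z(L,-)$. An additive functor takes Karoubi modules to Karoubi modules. Thus $M=\Hom_\Z(L,\bom)$ is a two-term complex of Karoubi modules. Its cohomology groups $\Hom_\Z(\Q,\bom)$ and $\Ext^1_\Z(\Q,\bom)$ are $\Q$-vector spaces. Hence the cone of $M\to M_\Q:=M\otimes_\Z\Q$ is a bounded exact complex of Karoubi modules.

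Apply $\GS$ and $\CP$ termwise and take total complexes. These functors are exact, so they send this cone to acyclic complexes. They also commute with $\Hom_\Z(L_a,-)$, for $a=0,1$, because the latter commutes with products. We obtain quasi-isomorphisms
\[
\Hom_\Z(L,\GS(A))=\GS(M)\longrightarrow\GS(M_\Q)\xrightarrow{\ \sN!\,P\ }\CP(M_\Q)
\longleftarrow\CP(M)=\Hom_\Z(L,\CP(A)).
\]
The middle map is given by Lemma \ref{harm}, applied to each of the two terms of $M_\Q$. All the maps are $\kk$-linear and natural in $A$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{main}]
For any complex $C$, the universal coefficient theorem gives exact sequences
\[
0\to\Ext^1_\Z(\Q,H^{j-1}C)\to H^j\RHom_\Z(\Q,C)\to\Hom_\Z(\Q,H^jC)\to0.
\]
Take $C=\GS(A)$. By Proposition \ref{div}, the evaluation map $\RHom_\Z(\Q,\GS(A))\to\GS(A)$ is a quasi-isomorphism. Together with Proposition \ref{rat}, this gives the isomorphism of the theorem. Taking $C=\CP(A)$ gives its exact sequence.
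\end{proof}

\subsection{Proofs of Proposition \ref{nogo} and Theorem \ref{trunc}}\label{pftrunc}
Let $\kk$ be a field, and let $A$ be $\kk[\xi]$ or $\kk[\xi]/(\xi^2)$. Call the total degree in $\xi$ the \emph{weight}. The weight $w$ part of $\bom$ lies in form degrees $\leq w$, and it has a contracting homotopy $h$ for $\sd$. Let $\mathsf D=\sd+t\,\bi_1+t^2\bi_2+\cdots$ be a differential that preserves weights. In weight $w$, the operator $\mathsf Dh+h\mathsf D-1$ lowers the form degree, so it is nilpotent. Hence $\mathsf Dh+h\mathsf D$ is invertible, and
\begin{equation}\label{wt}
\text{\em the part of each fixed weight is acyclic for $\mathsf D$.}
\end{equation}

\begin{proof}[Proof of Proposition \ref{nogo}]
The weight $w\geq1$ part of $\bom$ has basis $\xi(\sd\xi)^{w-1}$, $(\sd\xi)^w$. So $\widehat\bom$ is the product of its weight components, and it is acyclic by \eqref{wt}. On the other hand, in weight $p$ we have
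\[
\sbb(\sd\xi)^p=\big(1+(-1)^p\big)\,\xi(\sd\xi)^{p-1}=0,\qquad
\sB\big(\xi(\sd\xi)^{p-1}\big)=p\,(\sd\xi)^p=0.
\]
So the differential of $\CP(A)$ vanishes in weight $p$, and $HP_\bullet(A)\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{trunc}]
(i) Lemma \ref{harm} gives $\GS(\theta^n)\simeq\CP(\theta^n)$. The kernel $K$ of $\bom\to\theta^n$ is acyclic for $\sbb$, by the hypothesis on Hochschild homology. It remains to show that $\CP(K)$ is acyclic.

Omit the powers of $t$, and let $\sum_j\omega_j$ be a cocycle, with $\omega_j\in K^j$. We solve the equations $\sbb\alpha_{j+1}=\omega_j-\sB\alpha_{j-1}$ by ascending induction on $j$. This is possible because
\[
\sbb(\omega_j-\sB\alpha_{j-1})=-\sB(\omega_{j-2}-\sbb\alpha_{j-1})=-\sB^2\alpha_{j-3}=0.
\]
The sum $\sum_j\alpha_j$ is the required primitive.

(ii) For $A=\kk[\xi]$, part (i) applies with $n=1$. It identifies $HP_\bullet(A)$ with the reduced de Rham cohomology of the affine line, where $\xi^p$ is a nonzero class of weight $p$. If $n\geq p$, then $\theta^n$ coincides with $\bom$ in weight $p$. So $\GS(\theta^n)$ is acyclic in that weight, by \eqref{wt}.
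\end{proof}

\end{document}
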